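\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\dv{\mathop{\rm div}}
\newcommand{\head}[1]{\medskip\noindent{\bf\underline{#1}:}\ }

\begin{document}

\title{Work distributions of stretched semiflexible polymers: large deviations and a first-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the large deviation function of the work done in stretching a long
semiflexible polymer at a finite rate. The dimension is arbitrary, the bond
potential need not be convex, and either the extension or the force may be
prescribed. For a taut, nearly inextensible chain we prove that this function is
not convex, for every increasing force protocol of any duration. The generating
function of the work then has a first-order transition, which no Gaussian chain
can show. For slow pulling we find its limiting form explicitly.
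\end{abstract}

\maketitle

\section{Introduction.}

Suppose that a system starts in equilibrium at inverse temperature $\beta$ and
that a control parameter is then moved along a prescribed path. The work $W$
varies from one repetition to the next. Its distribution obeys Jarzynski's
equality \cite{jarz},
\begin{equation}
\la e^{-\beta W}\ra=e^{-\beta\Delta F},
\end{equation}
where $\Delta F$ is the change in equilibrium free energy. It is also tied to
the distribution for the reversed protocol by the relation of Crooks
\cite{crooks}. These identities hold for all systems, so the shape of the
distribution has to be found from the dynamics of each one.

For a stretched polymer, Dhar \cite{dhar} solved the harmonic chain with Rouse
dynamics. He showed that $W$ is Gaussian at every pulling rate and found its mean
and variance. He also asked for the distribution in semiflexible chains, and for
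its dependence on rate, length and rigidity. Speck and Seifert treated general
harmonic systems \cite{speck2} and showed that slow driving gives Gaussian work in
nonlinear ones \cite{speck1}. The higher cumulants in that limit were recently
obtained by Xu, Qiao and Quan \cite{xu}. Large deviations of work have been
computed for a nonlinear dumbbell in a steady flow \cite{vucelja} and for
mean-field systems \cite{ritort,imparato}. These studies do not cover a long
nonlinear chain at a finite rate.

Two other lines of work are close to ours. The first concerns hydrodynamic
limits. The bonds of a flexible chain in one dimension form a Ginzburg--Landau
model \cite{gpv}. Donsker and Varadhan \cite{dv} proved its dynamical large
deviation principle on a ring, and other proofs are given in \cite{fathi,bbp}.
Olla \cite{olla} derived the typical work for a one-dimensional chain under a
varying tension. The second concerns singularities of dynamical large deviation
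functions. These occur for long-time currents in diffusive systems
\cite{bd,mft,bkl} and at finite times in mean-field models \cite{meibohm}.

In this paper we consider a chain of $N$ nonlinear bonds with bending energy in
$d$ dimensions, pulled over a time of the order of the Rouse time. We first prove
that the probability of $W\approx Nw$ is $e^{-\beta NI(w)+o(N)}$, where $I$ is
given by a variational formula (Theorem 1). The bond potential and the rigidity
enter $I$ only through the equilibrium force--extension curve. This carries the
theory of \cite{dv} over to vector bonds, bending energy, a driven end and the
work. Our main result (Theorem 2) is that $I$ is not convex for a taut, nearly
inextensible chain under an increasing force, however fast or slow the protocol
is. To our knowledge this transition has not been found before.

\section{Large deviations of work in the constant extension ensemble.}

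We take beads $y_0=0,y_1,\dots,y_N\in\mathbb R^d$, with bonds $r_l=y_l-y_{l-1}$
and energy
\begin{equation}
H=\sum_{l=1}^N V(r_l)+\frac\kappa2\sum_{l=1}^{N-1}|r_{l+1}-r_l|^2 .
\label{ham}
\end{equation}
Here $\kappa\ge0$ is the bending rigidity. We assume that $V$ is smooth, has
bounded second derivatives, and satisfies $r\cdot\nabla V(r)\ge c|r|^2-C$.
Throughout, $c$ and $C$ denote positive constants independent of $N$. The tension
in bond $l$ is $\tau_l=\partial H/\partial r_l$.

We set the friction to one and measure time in units of $N^2$. The end is held at
$y_N=Na(t)$, with $a\in C^2[0,T]$. The other beads start in equilibrium and obey
\begin{equation}
dy_l=N^2(\tau_{l+1}-\tau_l)\,dt+N\sqrt{2/\beta}\,dB_l ,
\label{eom}
\end{equation}
where the $B_l$ are independent Brownian motions. We write $\nabla H$ for the
gradient with respect to the mobile beads. The work is
\begin{equation}
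W=N\int_0^T\dot a\cdot\tau_N\,dt .
\end{equation}
On $(l-1)/N<x\le l/N$ we put $u^N(t,x)=r_l$ and $p^N(t,x)=\tau_l$, and we let
$y^N(t,x)=\int_0^xu^N$. The norm of $L^2[0,1]$ is denoted by $\|\cdot\|$.

\head{Equilibrium properties}
At a fixed tension $p\in\mathbb R^d$ the transfer kernel of the chain is
\[
\exp\Big\{-\frac\beta2\big[V(r)+V(r')-p\cdot(r+r')+\kappa|r-r'|^2\big]\Big\}.
\]
It is symmetric, positive and Hilbert--Schmidt. Its largest eigenvalue
$e^{\beta G(p)}$ is therefore simple, isolated and analytic in $p$. The
force--extension curve is $U=\nabla G$.

The partition function of $\ell$ bonds between two fixed neighbouring bonds is
$e^{\beta\ell G(p)+O(1)}$, locally uniformly in $p$ and in the neighbours. By the
exponential Chebyshev inequality, the mean of these bonds converges in
probability to $U(p)$ as $\ell\to\infty$, with the same uniformity.

The lower bound on $V$ gives $G(p)\le C(1+|p|^2)$, and hence $|U(p)|\le C(1+|p|)$.
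Translating all bonds by $v$ and using Jensen's inequality gives
$G(p+q)\ge G(p)+q\cdot U(p)+q\cdot v-C|v|^2$, so $G$ is strongly convex. The free
energy per bond, $\Phi(u)=\sup_p[p\cdot u-G(p)]$, is thus strictly convex and
grows quadratically. Its gradient $\nabla\Phi=U^{-1}$ is Lipschitz.

Next consider the initial shape $y^N(0,\cdot)$, at first with a free end under a
force $f$. The transfer kernel and the G\"artner--Ellis theorem \cite{dz} give
large deviations for any finite set of its increments. The equilibrium bound
$\la e^{c\sum|r_l|^2}\ra\le e^{CN}$ gives exponential tightness in $C[0,1]$. So
the shape obeys a large deviation principle with speed $\beta N$ and rate
$\int[\Phi(y_x)-f\cdot y_x+G(f)]dx$.

To fix the end, note that on $\{\sum|r_l|^2\le LN\}$ a translation of all bonds
by $v$, $|v|\le\eta\le1$, changes $H$ by at most $C_L\eta N$ and the shape by at
most $\eta$. Integrals over $y_N=Na$ and over the slab $|y_N/N-a|\le\eta$
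therefore agree up to factors $e^{C_L\eta N+o(N)}$. The same exponential moment
bound holds with the end fixed, so we may let $\eta\to0$ and then $L\to\infty$.
On shapes with $y(1)=a(0)$ the rate is then $F_0$, where
\begin{equation}
F_t=\int_0^1\Phi(y_x(t,x))\,dx-\Phi(a(t)).
\end{equation}

\head{Macroscopic paths}
Given an initial shape with $F_0<\infty$ and a field $h\in L^2(dt\,dx)$, consider
\begin{equation}
y_t=p_x+h,\qquad p=\nabla\Phi(y_x),\qquad y(t,0)=0,\quad y(t,1)=a(t).
\label{pde}
\end{equation}
This is a monotone parabolic equation, to which the standard theory applies
\cite{lions}. It has a weak solution in $L^2(0,T;H^1)$. The solution is unique,
because two solutions satisfy
$\frac{d}{dt}\|y-y'\|^2=-2\int(p-p')\cdot(y_x-y'_x)\le0$. Testing the Galerkin
approximations with $y_t-\dot ax$ shows that $\sup_t\|y_x\|<\infty$ and that
$y_t,p_x\in L^2(dt\,dx)$. By convexity the chain rule holds:
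\begin{equation}
\frac d{dt}\int\Phi(y_x)\,dx=\dot a\cdot p(t,1)-\int y_t\cdot p_x\,dx .
\label{chain}
\end{equation}
We call these solutions paths. The action and the work of a path are
\begin{equation}
S[y]=F_0+\frac14\int_0^T\|y_t-p_x\|^2dt,\qquad w[y]=\int_0^T\dot a\cdot p(t,1)\,dt .
\label{action}
\end{equation}

The microscopic counterpart of $h$ is the noise
$b^N_t(\phi)=N^{-1}\sqrt{2/\beta}\sum_{l<N}\phi(l/N)\cdot B_l(t)$, where $\phi$
is a vector polynomial. Let $X_N$ consist of the initial shape and of the
functions $b^N(\phi)\in C[0,T]$ for all monomials $\phi$, with the product
topology. The shape and the noise are independent. By the theorems of Schilder
and Dawson--G\"artner \cite{dz}, $X_N$ obeys a large deviation principle with
speed $\beta N$ and good rate function $F_0+\frac14\int\|h\|^2dt$, where
$b_t(\phi)=\int_0^t\!\int\phi\cdot h$. Thus each $X$ of finite rate determines a
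path $y$, and its rate is $S[y]$. We shall show that $W/N$ is close to $w[y]$
when $X_N$ is close to $X$, except with superexponentially small probability.

\head{Bounds from the Crooks relation}
Let $P$ be the law of the trajectory. Let $P^R$ be the law obtained by running
the reversed protocol from the final equilibrium and reading the trajectory
backwards. The Crooks relation \cite{crooks} states that
$dP^R/dP=e^{-\beta(W-\Delta F)}$. We combine it with forward and backward
martingales, as in the work of Lyons and Zheng \cite{lz}.

For a smooth time-dependent vector field $\xi$ on the mobile beads, put
\[
Z=\exp\Big\{\frac\beta{N^2}\int_0^T\big[\xi\cdot(dy+N^2\nabla H\,dt)-|\xi|^2dt\big]\Big\}.
\]
This is the final value of an exponential supermartingale, so its $P$-mean is at
most one. The same functional $\hat Z$ of the reversed trajectory, formed with
the reversed field and protocol, has $P^R$-mean at most one. The two It\^o
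integrals of $\xi$ add up to $-(2N^2/\beta)\int\dv\xi\,dt$. The Cauchy--Schwarz
inequality for $(Z\hat Z\,dP^R/dP)^{1/2}$ gives
\begin{equation}
\Big\la\exp\Big\{\int_0^T\Big[\beta\xi\cdot\nabla H-\dv\xi-\frac{\beta|\xi|^2}{N^2}\Big]dt
-\frac\beta2(W-\Delta F)\Big\}\Big\ra\le1 .
\label{basic}
\end{equation}

Write $R=\int\sum|r_l|^2dt$ and
\[
A(\xi)=\int_0^T\big[\beta\xi\cdot\nabla H-\dv\xi-2\beta N^{-2}|\xi|^2\big]dt .
\]
Summation by parts gives $W=W_1-\int\zeta\cdot\nabla H\,dt$, with
$\zeta_l=l\dot a$ and $W_1=\int\dot a\cdot\sum\tau_l\,dt$. We have
$|\zeta|^2\le CN^3$, $|\Delta F|\le CN$, and $|W_1|\le\eta R+C_\eta N$ for every
$\eta>0$. Replacing $\xi$ by $\xi-\zeta/2$ in Eq.~(\ref{basic}) therefore gives
$\la e^{A(\xi)-\eta R}\ra\le e^{C_\eta N}$.

Now take $\xi_l=\delta(y_l-la)$. Then
$\xi\cdot\nabla H=\delta\sum(r_l-a)\cdot\tau_l\ge\delta(c\sum|r_l|^2-CN)$ and
$|\xi|^2\le\delta^2N^2\sum|r_l-a|^2$. For small $\delta$ and $\eta$ this gives the
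first of the bounds
\begin{equation}
\la e^{cR}\ra\le e^{CN},\qquad
\la e^{A(\xi)/2}\ra\le e^{CN},\qquad
\la e^{\lambda W}\ra\le e^{C_\lambda N},\qquad
\la e^{c\sum|r_l(T)|^2}\ra\le e^{CN}.
\label{moments}
\end{equation}
The other three follow in turn by Cauchy--Schwarz. In the second, $C$ does not
depend on $\xi$. The third holds for all real $\lambda$, and uses multiples of
$\zeta$ for $\xi$. The fourth uses the fact that the final configuration is in
equilibrium under $P^R$.

Suppose that $E_N$ are events with $P(E_N)\ge e^{-LN}$ along a sequence
$N\to\infty$, and let $Q=P(\,\cdot\,|E_N)$. Jensen's inequality gives
$\la Y\ra_Q\le LN+\log\la e^Y\ra$. With constants depending on $L$, we obtain
\begin{equation}
\Big\la R+\sum|r_l(T)|^2\Big\ra_Q\le CN,\qquad \la A(\xi)\ra_Q\le CN .
\label{cond}
\end{equation}

\head{Local equilibrium}
Let $\Pi_M$ average a function of $x$ over each of $M$ equal subintervals of
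$[0,1]$, and put
\[
e_M=\int_0^T\!\!\int_0^1\big|\Pi_Mp^N-\nabla\Phi(\Pi_Mu^N)\big|\,dx\,dt .
\]
We claim that
\begin{equation}
\lim_{M\to\infty}\limsup_{N\to\infty}\,\la e_M\ra_Q=0 .
\label{loceq}
\end{equation}
Divide the chain into $M$ blocks of $n=\lfloor N/M\rfloor$ bonds. By
Eq.~(\ref{cond}), the mismatch between blocks and subintervals is negligible as
$N\to\infty$. A window is a set of consecutive bonds
$\rho=(\rho_0,\dots,\rho_{\ell+1})$ inside one block, and $\bar\tau$ is the mean
tension of that block. Let $\nu$ be the $Q$-law of $(\rho,\bar\tau)$ at a
uniformly chosen time and window. Each coordinate has a second moment bounded
independently of $\ell$ and $M$, for large $n$.

Fix $1\le i\le\ell$, a unit vector $e$, and a smooth function
$\varphi(\rho,\bar\tau)$ of compact support. For each window let $\theta$ be the
displacement that adds $e$ to $\rho_i$ and subtracts $e/n$ from every bond of the
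block. It moves only beads inside the block, each by at most one. Since the
second derivatives of $V$ are bounded,
\[
\theta\cdot\nabla H=e\cdot(\tau_{(i)}-\bar\tau),\qquad
\theta\cdot\nabla\varphi=e\cdot\partial_{\rho_i}\varphi+O(1/n),
\]
where $\tau_{(i)}$ is the tension of $\rho_i$. Use
$\xi=\pm M\sum_{\rm windows}\varphi\,\theta$ in Eq.~(\ref{cond}). We have
$|\xi_l|\le CN$, so $N^{-2}|\xi|^2\le CN$. Dividing by $MN$ gives
\[
\Big|\int e\cdot\big[\beta\varphi\,(\tau_{(i)}-\bar\tau)-\partial_{\rho_i}\varphi\big]d\nu\Big|
\le C_\varphi\Big(\frac1M+\frac1n\Big).
\]

In any weak limit of $\nu$ with $M,n\to\infty$, this integral vanishes. The limit
measure, divided by the Boltzmann weight of the window at tension $\bar\tau$,
then has zero distributional derivatives in $\rho_1,\dots,\rho_\ell$. So, given
$(\rho_0,\rho_{\ell+1},\bar\tau)$, these $\ell$ bonds are in equilibrium at
tension $\bar\tau$. By the equilibrium law of large numbers and the second moment
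bounds, the mean of $|\ell^{-1}\sum_1^\ell\rho_i-U(\bar\tau)|$ tends to zero as
$\ell\to\infty$, uniformly over these limits.

Averaging $\ell^{-1}\sum_1^\ell\rho_i$ over the windows of a block gives the mean
bond of the block, up to an error $O(\sqrt{\ell/n})$ in the mean. As
$\nabla\Phi=U^{-1}$ is Lipschitz, Eq.~(\ref{loceq}) follows.

\head{Distribution of the work}
Let $X$ have finite rate and let $y$ be its path. We show that for all
$\delta,L>0$ there is a neighbourhood $O$ of $X$ such that
\begin{equation}
P\big(X_N\in O,\ |W/N-w[y]|>\delta\big)\le e^{-LN}\quad\hbox{for all large }N .
\label{super}
\end{equation}
If this fails, there are events $E_N$ with $P(E_N)>e^{-LN}$, along a subsequence,
on which $X_N\to X$ and $|W/N-w[y]|>\delta$.

Choose $M_j\to\infty$ and $N_j$ so that $\la e_{M_j}\ra_Q\le8^{-j}$ for
$N\ge N_j$ and $j\ge1$. By Markov's inequality, each $E_N$ contains a trajectory
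with $R+\sum|r_l(T)|^2\le CN$ and with $e_{M_j}\le2^{-j}$ whenever $N_j\le N$.
Along these trajectories we pass to a subsequence on which $u^N$ and $p^N$
converge weakly in $L^2(dt\,dx)$, to $\tilde u$ and $\tilde p$. Put
$\tilde y=\int_0^x\tilde u$.

For a polynomial $\phi$ with $\phi(0)=0$, let
$Y_t(\phi)=N^{-2}\sum_{l<N}\phi(l/N)\cdot y_l$. This equals
$\int\phi\cdot y^Ndx+O(\|u^N\|/N)$. Equation~(\ref{eom}) gives the exact identity
\begin{equation}
dY_t(\phi)=\Big[\phi(1)\cdot\tau_N-\int p^N\cdot\phi'\,dx\Big]dt+db^N_t(\phi).
\label{weak}
\end{equation}
If also $\phi(1)=0$, then $Y_t(\phi)$ converges uniformly in $t$. Together with
the bound on $R$, this gives $y^N\to\tilde y$ in $L^2(dt\,dx)$. The inequality
\begin{equation}
\sup_x|v|^2\le2\|v\|\,\|v_x\|\qquad\hbox{when }v(0)=0
\label{interp}
\end{equation}
then shows that $\Pi_Mu^N\to\Pi_M\tilde u$ strongly. By weak lower
semicontinuity, the $L^1$ norm of
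$\Pi_{M_j}\tilde p-\nabla\Phi(\Pi_{M_j}\tilde u)$ is at most $2^{-j}$. Letting
$j\to\infty$ gives $\tilde p=\nabla\Phi(\tilde u)$.

So $\tilde y$ is a weak solution of Eq.~(\ref{pde}), and $\tilde y=y$ by
uniqueness. The bound on $\sum|r_l(T)|^2$ also gives $y^N(T)\to y(T)$ uniformly.
Finally, take $\phi$ proportional to $x$ in Eq.~(\ref{weak}), multiply by
$\dot a$, and integrate by parts in time. We get
\[
\frac WN\to\int_0^T\dot a\cdot\int_0^1\big[p+x(y_t-h)\big]dx\,dt
=\int_0^T\dot a\cdot p(t,1)\,dt=w[y].
\]
This contradiction proves Eq.~(\ref{super}).

The large deviations of $X_N$ now pass to $W/N$. For the lower bound, subtract
Eq.~(\ref{super}), with $L$ large, from $P(X_N\in O)$. Applying this at two nearby
points shows also that $w[y]$ is continuous on each level set of the rate. For
the upper bound, cover a level set, which is compact, by finitely many such
neighbourhoods. The third bound in Eq.~(\ref{moments}) allows us to apply
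Varadhan's lemma \cite{dz}. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it The work per bond $W/N$ obeys a large
deviation principle with speed $\beta N$ and good rate function
\begin{equation}
I(w)=\min\{S[y]:\ w[y]=w\}.
\label{rate}
\end{equation}
For every real $\lambda$,
\begin{equation}
g(\lambda)=\lim_{N\to\infty}\frac1{\beta N}\log\la e^{-\lambda\beta W}\ra
=-\min_w\,[I(w)+\lambda w]
\end{equation}
exists and is finite.}

\medskip
Let $\Delta=\Phi(a(T))-\Phi(a(0))$. By Eq.~(\ref{chain}) the action takes the
form familiar for gradient flows \cite{fathi},
\begin{equation}
S=\frac{F_0+F_T}2+\frac14\int_0^T\big(\|y_t\|^2+\|p_x\|^2\big)dt-\frac{w-\Delta}2 .
\label{sym}
\end{equation}
Only the last term changes under time reversal. The reversed protocol therefore
has the rate function $I^R(-w)=I(w)+w-\Delta$. This is the fluctuation theorem,
and it implies Jarzynski's equality in the form $g(1)=-\Delta$.

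\head{The Gaussian chain}
For $V=K|r|^2/2$ and any $\kappa$, we have $\Phi(u)=K|u|^2/2$ up to a constant.
Then $S$ is quadratic and $w$ is affine, so $I$ is a parabola. Its width is fixed
by $g(1)=-\Delta$, and its centre is found by solving Eq.~(\ref{pde}) with $h=0$:
\[
I(w)=\frac{(w-\bar w)^2}{4(\bar w-\Delta)},\qquad
\bar w-\Delta=2K\int_0^T\!dt\int_0^t\!dt'\,\dot a(t)\cdot\dot a(t')\sum_{n\ge1}e^{-K\pi^2n^2(t-t')}.
\]
This is the large-$N$ form of the result of \cite{dhar}.

\section{Large deviations of work in the constant-force ensemble.}

We now let bead $N$ move and apply a force $f(t)\in C^2[0,T]$ to it. The energy is
$H-f\cdot y_N$, and Eq.~(\ref{eom}) holds for $l\le N$ with $\tau_{N+1}=f$. In
this section $W=-\int\dot f\cdot y_N\,dt$ is Jarzynski's work. Paths obey
$p(t,1)=f(t)$ in place of $y(t,1)=a(t)$, and
\[
F_t=\int_0^1\big[\Phi(y_x)-f\cdot y_x+G(f)\big]dx,\qquad
w[y]=-\int_0^T\dot f\cdot y(t,1)\,dt,\qquad \Delta=G(f(0))-G(f(T)).
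\]

With these definitions {\it Theorem 1 and Eq.~(\ref{sym}) remain true}. The proof
changes only in the following ways.
\begin{itemize}
\item The initial law needs no conditioning.
\item In deriving Eq.~(\ref{moments}) we use the total energy, and take
$\zeta=0$, $W_1=W$ and $\xi_l=\delta y_l$.
\item The sums defining $Y$ and $b^N$ include $l=N$, and $f$ replaces $\tau_N$ in
Eq.~(\ref{weak}). All $\phi$ with $\phi(0)=0$ are then test functions.
\item The convergence of $W/N$ follows directly from that of $u^N$.
\end{itemize}
Since $y^N(0)$ and $y^N(T)$ converge too, the mechanical work $\int f\cdot dy_N$
obeys the large deviation principle (\ref{rate}) with
$w[y]+[f\cdot y(t,1)]_0^T$ in place of $w[y]$.

\head{Taut chains}
Normalize $G(0)=0$. An inextensible chain with unit bonds and no thermal slack
would have $G(p)=|p|$. We call a chain {\it $\eps$-taut} if
\begin{equation}
\big|G(p)-|p|\big|\le\eps(1+|p|^2)\qquad\hbox{for all }p .
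\label{taut}
\end{equation}

The main example is the extensible worm-like chain. Here $V=KV_0$, where $V_0$ is
smooth, equals $(|r|-1)^2/2$ for $|r|\ge1/2$, and is positive for $|r|<1/2$. Let
$K,\beta\ge1$. Dropping the bending energy and using $V_0\ge c(|r|-1)^2$ bounds
the unnormalized $G$ above by $|p|+C|p|^2/K+C/\beta$. For a lower bound, use the
Gibbs variational principle with independent Gaussian bonds of mean $p/|p|$ and
variance $1/[\beta(K+\kappa)]$. Together these give Eq.~(\ref{taut}) with
\[
\eps=C_d\Big[\frac1K+\frac{\log\big(2\beta(K+\kappa)\big)}\beta\Big].
\]
So $\eps$ is small, for any fixed rigidity, when the unit of force is well above
the thermal force and well below the stretch modulus.

Equation~(\ref{taut}) and convexity have three consequences:
\begin{equation}
0\le\Phi(U(p))\le6\eps(1+|p|^2),\qquad
\Phi(u)\ge\frac{(|u|-1)_+^2}{4\eps}-\eps,\qquad
U(p)=\frac p{|p|}+O(\sqrt\eps).
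\label{conseq}
\end{equation}
The first uses $\Phi(U(p))\le G(2p)-2G(p)$, and the second is the Legendre
transform of the upper bound on $G$. The third follows from difference quotients
with step $\sqrt\eps$, and is uniform on compact sets avoiding $p=0$.

From now on the force is $f(t)e$, where $e$ is a unit vector and $f,\dot f>0$ on
$[0,T]$. We describe a path by its shortening $z$ and its shifted work $D$:
\[
z(t)=1-e\cdot y(t,1),\qquad D=\int_0^T\dot f z\,dt=w+f(T)-f(0).
\]
Write $J(D)=I(w)$. We shall show that for small $\eps$ the function $J$ leaves its
zero with a certain slope, and later falls below the line of that slope. Constants
now depend only on $d$, the protocol and an upper bound for $S$. They are uniform
over $\eps$-taut chains with $\eps$ small.

Put $E=\int\Phi(y_x)dx+fz$, so that $F_t=E+O(\eps)$. The chain rule reads
\begin{equation}
\dot E=\dot fz-\int y_t\cdot p_x\,dx=\dot fz-\|p_x\|^2-\int h\cdot p_x\,dx .
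\label{Edot}
\end{equation}
By Eq.~(\ref{conseq}), $E\ge\|y_x\|^2-C$. For paths of bounded action,
Gronwall's inequality therefore bounds $\sup_t(E+\|y_x\|)$ and
$\int(\|y_t\|^2+\|p_x\|^2)dt$. Equations~(\ref{interp}) and (\ref{conseq}) then
give
\begin{equation}
|z(t)-z(t')|\le C|t-t'|^{1/4},\qquad -C\sqrt\eps\le z\le C,\qquad
0\le\int\!\!\int\Phi(y_x)\,dx\,dt\le C\eps .
\label{apriori}
\end{equation}

\head{An identity for the action}
Let $k=\pi/2$ and, for $\sigma\ge0$, consider the Riccati equation
\begin{equation}
\dot m=(2\sigma+1)\dot f-k^2(f^2-m^2),\qquad m(0)=-f(0).
\label{ric}
\end{equation}
Where $m=-f$ we have $\dot m+\dot f>0$, so $m>-f$ for $t>0$. For $\sigma=0$ the
function $f$ solves the differential equation, so $m<f$ throughout. For large
$\sigma$, $m$ reaches $f$ before time $T$. For $\sigma>0$ it can meet $f$ only by
crossing it upwards. Let $\sigma$ be the supremum of the values for which $m<f$
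on $[0,T]$. By continuous dependence, $\sigma>0$, $m(T)=f(T)$, and $|m|<f$ on
$(0,T)$.

Put $\mu=m/f$, so that $\mu(0)=-1$ and $\mu(T)=1$. We insert
\[
|y_t-p_x|^2=|y_t-\mu p_x|^2+(1-\mu^2)|p_x|^2-2(1-\mu)\,y_t\cdot p_x
\]
in the action. By Eq.~(\ref{Edot}), the last term contributes
\[
\frac12\int(1-\mu)(\dot E-\dot fz)\,dt
=-E(0)+\frac12\int(\dot m-\dot f)z\,dt+\frac12\int\!\!\int\dot\mu\,\Phi(y_x)\,dx\,dt .
\]
Using Eqs.~(\ref{apriori}) and (\ref{ric}) we obtain
\begin{equation}
S-\sigma D=\frac14\int\|y_t-\mu p_x\|^2dt
+\frac14\int(1-\mu^2)\big(\|p_x\|^2-2k^2f^2z\big)dt+O(\eps).
\label{key}
\end{equation}

\head{Cost of a small excess of work}
At a fixed time let $q=\|p_x\|/f$. We claim that
\begin{equation}
q^2-2k^2z\ge-Cz_+^{3/2}-C\sqrt\eps .
\label{slope}
\end{equation}
We may assume that $q^2<2k^2z$. If $q>1/2$, then $z>1/(8k^2)$ and the claim is
immediate. If $q\le1/2$, then $|p-fe|\le fq$, so that
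\[
1-\frac{e\cdot p}{|p|}\le\frac{|p-fe|^2}{2f|p|}\le\frac{|p-fe|^2}{2f^2(1-q)} .
\]
Since $p=fe$ at $x=1$, Wirtinger's inequality gives $\|p-fe\|\le\|p_x\|/k$. With
Eq.~(\ref{conseq}) this yields $2k^2(1-q)z\le q^2+C\sqrt\eps$. As
$q<\sqrt{2k^2z}$, Eq.~(\ref{slope}) follows.

Now suppose that $S\le1$ and $D\ge0$, and let $z_m=\max z_+$. By
Eq.~(\ref{apriori}), $z\ge z_m/2$ on an interval of length $cz_m^4$. Hence
$cz_m^5\le\int z_+dt\le C(D+\sqrt\eps)$, and so
$\int z_+^{3/2}dt\le C(D+\sqrt\eps)^{11/10}$. Equations~(\ref{key}) and
(\ref{slope}) give
\begin{equation}
J(D)\ge\min\big\{1,\ \sigma D-C(D+\sqrt\eps)^{11/10}-C\sqrt\eps\big\},\qquad D\ge0 .
\label{lower}
\end{equation}

In $d=1$ more is true. There $q\le1/2$ implies $p/|p|=e$, so Eq.~(\ref{slope})
holds with any constant in place of $2k^2$. Also
$S\ge\frac14\int\|p_x\|^2dt-D/2-C\eps$ by Eq.~(\ref{sym}). Thus in $d=1$
Eq.~(\ref{lower}) holds for every $\sigma>0$, with $C$ depending on $\sigma$.

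\head{A cheaper path with larger work}
Let $p^*(t,x)$ be a $C^1$ field with $p^*(t,1)=fe$ which, at each time, vanishes
at no more than one point. Put $y^*=\int_0^xp^*/|p^*|$ and suppose that $y^*_t$ is
bounded. We call $(y^*,p^*)$ a rigid path. We define $z^*$ and $D^*$ as before,
and set $S^*=f(0)z^*(0)+\frac14\int\|y^*_t-p^*_x\|^2dt$.

Every rigid path is a limit of true paths. To see this, let $y$ be the path with
$h=y^*_t-p^*_x$ and $y_x(0,\cdot)=U(p^*(0,\cdot))$. By Eq.~(\ref{conseq}),
$S[y]\to S^*$ as $\eps\to0$. Since $U$ is monotone,
\[
\frac12\frac d{dt}\|y-y^*\|^2=-\int(p-p^*)\cdot\big(U(p)-y^*_x\big)dx
\le\|p-p^*\|\,\|U(p^*)-y^*_x\| .
\]
The first factor is bounded in $L^2(dt)$, and the second tends to zero there by
dominated convergence. The initial shapes also converge. So $y\to y^*$ in $L^2(dx)$
uniformly in time, and $D\to D^*$ by Eq.~(\ref{interp}). In particular
$p^*=fe$ gives the unique path with $S=0$, so the unique zero of $J$ tends to $D=0$.

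It remains to find a rigid path with $D^*>0$ and $S^*<\sigma D^*$. In $d=1$ take
$p^*=(2x-1)fe$. This is a chain at rest, folded at its midpoint, with $z^*=1$.
Then choose $\sigma>S^*/D^*$.

For $d\ge2$ let $e'$ be a unit vector orthogonal to $e$, and put
\[
p^*=f\big[(1+\alpha^2\psi(x))\,e+\alpha\cos(kx)\,e'\big],\qquad
\alpha(t)=\delta\exp\Big(-k^2\!\int_0^tm\Big).
\]
Here $\delta$ is small, $\psi'=k^2\chi$, $\psi(1)=0$, and
$\chi(x)=\int_0^x\cos^2kx'\,dx'=x/2+\sin(\pi x)/(2\pi)$. Because $|y^*_x|=1$, we
have $p^*\cdot y^*_{xt}=0$. So Eqs.~(\ref{Edot}) and (\ref{key}) hold for this
path with $\Phi=0$ and no error term. Expanding $p^*/|p^*|$ gives
\begin{align*}
e'\cdot y^*_x&=\alpha\cos kx+O(\delta^3),\\
1-e\cdot y^*_x&=\tfrac12\alpha^2\cos^2kx-\alpha^4\big(\psi\cos^2kx+\tfrac38\cos^4kx\big)+O(\delta^6),
\end{align*}
and these expansions may be differentiated in time.

Since $\dot\alpha=-k^2m\alpha$, both $y^*_t$ and $\mu p^*_x$ equal
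$k^2m\alpha^2\chi\,e-km\alpha\sin(kx)\,e'+O(\delta^3)$. The first term in
Eq.~(\ref{key}) is therefore $O(\delta^6)$. For the second term we use
$\int\psi\cos^2kx\,dx=-k^2\|\chi\|^2$ and find
\[
\frac{\|p^*_x\|^2}{f^2}=\frac{k^2\alpha^2}2+k^4\|\chi\|^2\alpha^4,\qquad
z^*=\frac{\alpha^2}4+\Big(k^2\|\chi\|^2-\frac9{64}\Big)\alpha^4+O(\delta^6).
\]
As $\|\chi\|^2=1/12+5/(8\pi^2)$, we arrive at
\begin{equation}
S^*-\sigma D^*=-\frac{\pi^2(\pi^2-6)}{768}\int_0^T(f^2-m^2)\,\alpha^4\,dt+O(\delta^6).
\label{quartic}
\end{equation}
For small $\delta$ this is negative, and $D^*>0$. In physical terms, $\sigma$ is
the bias towards large work at which the straight chain buckles in its lowest
transverse mode. Equation~(\ref{quartic}) says that this buckling is subcritical
for every protocol, because $|m|<f$.

\head{The transition}
Fix such a rigid path and write $S^*=(\sigma-3\eta)D^*$, with $\eta>0$. Choose
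$0<D_0<D^*$ so small that $\sigma D_0<1$ and $CD_0^{1/10}<\eta$, where $C$ is the
constant in Eq.~(\ref{lower}). On the interval $[D_0/2,D_0]$ we then have
$J(D)\ge(\sigma-\eta)D-o(1)$ as $\eps\to0$. The chord from the zero of $J$ to the
path approximating $y^*$ lies below $(\sigma-3\eta)D+o(1)$. So for small $\eps$
the function $J$ exceeds its convex envelope on the whole interval.

Now $J$ is lower semicontinuous, and it grows faster than linearly because $g$ is
finite. It therefore touches its envelope at a nearest point on each side of this
interval, and the envelope is affine between those two points. The slope there is
positive, since the only zero of $J$ lies to the left of the interval. Calling the
slope $-\lambda_c$ and putting $\delta_0=D_0/2$, we have proved the following.

\medskip\noindent{\bf Theorem 2.} {\it Let $d\ge1$ and $T>0$, and let the force be
$f(t)e$, with $f\in C^2[0,T]$ and $f,\dot f>0$. There are $\eps_0,\delta_0>0$,
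depending only on $d$ and the protocol, such that every $\eps$-taut chain with
$\eps\le\eps_0$ has a non-convex rate function $I$.

More precisely, there are $\lambda_c<0$ and $w_+\ge w_-+\delta_0$ such that
$I(w)+\lambda_cw$ attains its minimum at $w_-$ and at $w_+$, and at no point
between them. In particular $g'$ jumps by at least $\delta_0$ at $\lambda_c$.}

\medskip
The work distribution weighted by $e^{-\lambda_c\beta W}$ thus has two peaks a
distance of order $N$ apart, with an exponentially deep valley between them. By
the fluctuation theorem, the reversed protocol, in which the force is released,
has a transition at $1-\lambda_c$.

\head{Slow pulling}
Let the force be $\hat f(t/T)$, with $\hat f\in C^2([0,1];\mathbb R^d)$. For any
chain of the form (\ref{ham}) we have
\begin{equation}
\lim_{T\to\infty}\frac{g(T\theta)}T=\int_0^1\Gamma\big(\theta\hat f'(s),\hat f(s)\big)ds,\qquad
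\Gamma(v,f)=\sup_{p(1)=f}\int_0^1\Big[v\cdot U(p)-\frac{|p'|^2}4\Big]dx .
\label{slow}
\end{equation}
This has the form of the additivity principle of Bodineau and Derrida \cite{add}.
To prove it, note that the supremum may be restricted, locally in $(v,f)$, to a
bounded set of $H^1$. So $\Gamma$ is finite and continuous. By Eq.~(\ref{sym}),
\[
g(\lambda)=\sup_y\Big\{\int\Big[\big(\lambda-\tfrac12\big)\dot f\cdot y(t,1)
-\frac{\|p_x\|^2+\|y_t\|^2}4\Big]dt-\frac{F_0+F_T+\Delta}2\Big\}.
\]
Dropping $\|y_t\|^2$, $F_0$ and $F_T$ gives the upper bound. For the lower bound
take $p=\hat f(t/T)+\varpi(t/T,x)$, with $\varpi$ smooth and $\varpi(s,1)=0$. The
dropped terms are then $O(1)$. By continuity, $\varpi$ can be chosen nearly
optimal outside an arbitrarily small set of $s$.

For taut chains the supremum can be evaluated. If $f,\vartheta>0$, then
\begin{equation}
\lim_{\eps\to0}\Gamma(-\vartheta e,fe)=-\vartheta+\big[\,2\vartheta-f\sqrt{2\vartheta}\,\big]_+ .
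\label{closed}
\end{equation}
Write $p=fP$ and $\omega=\sqrt{2\vartheta}/f$. Let $\gamma$ be the angle between
$P$ and $e$, with $\gamma=\pi$ where $P=0$. The maximizers are bounded in $H^1$,
so they converge uniformly along subsequences. By Eq.~(\ref{conseq}), the upper
bound in Eq.~(\ref{closed}) then reduces to
\begin{equation}
\int_0^1\Big[\frac{|P'|^2}4+\omega^2\cos^2\frac\gamma2\Big]dx\ge\min(\omega,\omega^2)
\qquad\hbox{when }P(1)=e .
\label{lc}
\end{equation}
The matching lower bound comes from $P=e$ if $\omega\le1$. If $\omega>1$ it comes
from the fold $P=\max\{1-2\omega(1-x),-\delta\}\,e$, with $\delta\to0$.

It suffices to prove Eq.~(\ref{lc}) for $\omega\ge1$, as the case $\omega=1$
implies the rest. We use the substitution of Levi-Civita \cite{levi},
$v_1+iv_2=\sqrt{|P|}\,e^{i\gamma/2}$. The function $v_1^2=(|P|+e\cdot P)/2$ has a
gradient in $P$ of length $\cos(\gamma/2)$. So the integrand is at least
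$\omega|(v_1^2)'|$, which settles the case where $P$ vanishes somewhere.

Otherwise put $ds=-dx/|P|$, with $0\le s\le s_1$ and $s=0$ at $x=1$. Then
$v_1(0)=1$, $v_2(0)=0$ and $\int(v_1^2+v_2^2)ds=1$. The integral in
Eq.~(\ref{lc}) is at least
$\int[(\partial_sv_1)^2+(\partial_sv_2)^2+\omega^2v_1^2]ds$. With
$q=\pi/(2s_1)$, Wirtinger's inequality gives
$\int(\partial_sv_2)^2\ge q^2(1-\int v_1^2)$. If $q\ge\omega$, the total is at
least $\omega^2$. If $q<\omega$, put $\nu^2=\omega^2-q^2$ and minimize over $v_1$.
The total is then at least
\[
q^2+\nu\tanh(\nu s_1)\ge q^2+\nu^2/\omega\ge\omega ,
\]
where we used $\tanh x\ge x/\sqrt{1+x^2}$. This proves Eq.~(\ref{closed}).

As an example let $1/f$ decrease linearly in time, so that $\Lambda=f^2/\dot f$ is
constant. Taking $T\to\infty$ and then $\eps\to0$, with $\lambda/\Lambda<0$ fixed,
we get
\[
\frac{g(\lambda)}\Lambda\to\big[f(T)-f(0)\big]
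\Big\{\frac\lambda\Lambda+\Big[\frac{2|\lambda|}\Lambda-\sqrt{\frac{2|\lambda|}\Lambda}\,\Big]_+\Big\}.
\]
This function has a kink at $\lambda=-\Lambda/2$. There the optimal chain changes
from straight to folded at its midpoint, and the work per bond jumps by
$f(T)-f(0)$. The limit does not depend on the dimension or on the rigidity.

\section{Conclusions.}

We have determined, to leading exponential order in the length, the distribution
of the work done on a semiflexible chain at a finite pulling rate. In both
ensembles it is given by Eq.~(\ref{rate}). The length sets the scales $N$ of the
work and $N^2$ of the time, and the rigidity acts only through the
force--extension curve. For harmonic bonds the formula reduces to the Gaussian of
\cite{dhar}.

For taut chains under an increasing force the distribution is qualitatively
different. Its rate function is not convex at any pulling rate, and its generating
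function has a first-order transition. So the generating function does not
determine the rate function by a Legendre transform. Exponential reweighting, as
used in sampling rare values of the work, skips the whole range $w_-<w<w_+$.

Theorem 2 concerns Jarzynski's work in the constant-force ensemble, and we have
not estimated $\eps_0$. It would be interesting to know whether there is a similar
transition at constant extension, and how excluded volume and hydrodynamic
interactions, which our model omits, affect it.

\end{document}
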